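\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\ii{{\rm i}}
\def\ee{{\rm e}}
\def\Vol{\operatorname{Vol}}
\def\Cl{\operatorname{Cl}}
\def\Par{\operatorname{Par}}
\def\Kos{\operatorname{Kos}}
\def\Tor{\operatorname{Tor}}
\def\sgn{\operatorname{sgn}}
\def\rk{\operatorname{rk}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\fa{{\mathfrak a}}
\def\fp{{\mathfrak p}}
\def\bq{{\mathbf q}}
\def\be{{\mathbf e}}
\def\dd{{\mathsf d}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
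\numberwithin{equation}{section}

\begin{document}
\title[On hypergeometric duality]{On Hypergeometric Duality for Arbitrary Base and Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the duality theorems of Borisov and Han for better-behaved GKZ systems to $q$-difference systems with an arbitrary vector configuration, parameter and level. The pairing is an explicit finite sum over lattice points of parallelepipeds. We prove that it is constant and nondegenerate for every parameter and every $q\in\C^*$. If $q$ is not a nontrivial root of unity, its value on the $\Gamma$-series of any regular triangulation is the inverse of an Euler characteristic pairing, also at resonant parameters. The theorems of Borisov and Han are the Gorenstein case with $q=1$ and parameter zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
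Let $N$ be a lattice of rank $r$ and let $v_1,\ldots,v_n\in N$ span $N_\R$. Denote by $C$ the cone they generate and by $C^\circ$ its interior. In the Gorenstein case, when some linear function $\deg:N\to\Z$ equals $1$ on all $v_i$, regular triangulations of $C$ give crepant resolutions of a toric singularity. Their orbifold cohomology and its compactly supported version correspond to the solutions of the better-behaved GKZ systems $\mathrm{bbGKZ}(C,0)$ and $\mathrm{bbGKZ}(C^\circ,0)$ of Borisov and Horja \cite{BHbb,BHconj}.

\smallskip
Borisov and Han \cite[Theorems 2.4 and 4.2]{BHan} proved the conjectured duality of these systems. They found a finite bilinear expression in the solutions, showed that it is constant, and identified its value on $\Gamma$-series with the inverse of the Euler characteristic pairing. They also showed that it is nondegenerate for generic parameters $\pm\beta$, and asked whether this is so for all $\beta$. We prove that these theorems are a special case of a duality of $q$-difference systems, which needs no condition on $\beta$ or on the $v_i$. In particular, from now on $C$ is not assumed to be Gorenstein or pointed.

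\smallskip
To define the systems, fix $h\in\C$ with $h=0$ or $\ee^h\neq1$. Put $q^z=\ee^{hz}$ and $[z]=(q^z-1)/(q-1)$, with $[z]=z$ if $q=1$. Let $\theta_i=x_i\,\partial/\partial x_i$, so that $T_i=q^{\theta_i}$ replaces $x_i$ by $qx_i$. For $a\in\Z^n$ we write $\theta_a=\sum a_i\theta_i$ and $T^a=\prod T_i^{a_i}$. Let $\pi:\Z^n\to N$ send the basis vector $e_i$ to $v_i$. Its transpose embeds $N^\vee$ in $\Z^n$, and we put $\Cl=\Z^n/N^\vee$. Finally, fix a symmetric integer $n\times n$ matrix $B=(b_{ij})$ with rows $b_i$, called the \emph{level}, and set
$$
X_i=q^{b_{ii}/2}x_iT^{b_i},\qquad Y_i=q^{-b_{ii}/2}x_iT^{e_i-b_i}.
$$
The $X_i$ commute with each other, as do the $Y_i$. For $I\subseteq\{1,\ldots,n\}$ we denote by $x_I,X_I,Y_I,T_I$ the products over $I$, and by $v_I,e_I$ the sums.

\begin{definition}\label{defGKZ}
Let $\beta\in N_\C$. The system $\mathrm{bbGKZ}_q(C,\beta)$ on a collection $(\Phi_c)_{c\in C\cap N}$ and the system $\mathrm{bbGKZ}^\vee_q(C^\circ,-\beta)$ on a collection $(\Psi_d)_{d\in C^\circ\cap N}$ are, respectively,
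\begin{align*}
[\theta_i]\Phi_c&=X_i\Phi_{c+v_i},& [\theta_\mu+\mu(c-\beta)]\Phi_c&=0,\\
[\theta_i]\Psi_d&=-Y_i\Psi_{d+v_i},& [\theta_\mu+\mu(d+\beta)]\Psi_d&=0,
\end{align*}
where $1\leq i\leq n$ and $\mu\in N^\vee$.
\end{definition}

Multiplying by $qT_i^{-1}$ shows that the second system is the first one for $(-h,C^\circ,-\beta)$ in the variables $-x_i$. At $q=1$ the level disappears and we get the better-behaved GKZ equations. For $q\neq1$ the level is needed to include Heine's series and Nahm sums. Related $q$-difference systems occur in \cite{GGR} and in toric quantum $K$-theory \cite{RWZ}.

\smallskip
For $q=1$, the closest work after \cite{BHan} is that of Reichelt, Sevenheck and Walther \cite{RSW}. They prove by homological methods a duality of the underlying $D$-modules for pointed cones, allowing torsion in $N$. Han applied the explicit pairing to analytic continuation and central charges \cite{Han1,Han2}, and Goto and Matsubara-Heo computed intersection numbers for generic parameters \cite{GM}. For $q\neq1$, explicit dualities are known for basic hypergeometric equations in one variable \cite{BJ,GW,KZ} and for certain $q$-hypergeometric integrals \cite{Tar}. We know of no published formula of the following kind for general configurations.

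\smallskip
Consider the group $\Lambda=N\oplus\Cl$ of rank $n$, and orient $\Lambda_\R$ by the basis $(v_j,e_j)$, $1\leq j\leq n$ (see Lemma \ref{bases}). Put
$$
\rho_j=(v_j,b_j),\qquad \alpha_j=(0,e_j).
$$
To each subset $I$ we attach the list of $n$ vectors whose $j$-th entry is $\rho_j$ for $j\in I$ and $\alpha_j$ for $j\notin I$. Let $\sgn(I)\in\{0,\pm1\}$ be the sign of its determinant and $\Pi_I$ the open parallelepiped it spans. Choose $w=(v,w')\in\Lambda_\R$ outside all rational affine hyperplanes, with $0<\nu(v)<1$ for the primitive inner normal $\nu$ of every facet of $C$. For $(c,\eta)\in\Lambda$ define
$$
\xi_{c,\eta,I}=\begin{cases}\sgn(I),&\text{if }(c,\eta)+w\in\Pi_I,\\0,&\text{otherwise.}\end{cases}
$$
We call an expression \emph{constant} if it is killed by all $[\theta_i]$. For $q\neq1$ this means that it is invariant under all $T_i$.

\medskip\noindent
{\bf Theorem \ref{main1}.}
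For all solutions $\Phi$ and $\Psi$ of the two systems, the finite sum
\begin{equation}\label{pairing}
\langle\Phi,\Psi\rangle=\sum_{c,\eta,I}\xi_{c,\eta,I}\,(1-q)^{|I|-r}\;T^\eta\big(\Phi_c\cdot Y_I\Psi_{v_I-c}\big)
\end{equation}
is constant.

\medskip
Only sets with $|I|\geq r$ occur. At $q=1$ only those with $|I|=r$ survive, and the sum over $\eta$ becomes the volume factor in the formula of \cite{BHan}. The next result has no exceptional values of $\beta$ or $q$. Its case $q=1$ answers the question of Borisov and Han.

\medskip\noindent
{\bf Theorem \ref{main2}.}
For all $v_i$, $B$, $\beta$ and $q$, including roots of unity, the two systems have the same finite rank and the pairing \eqref{pairing} is nondegenerate.

\medskip
A regular triangulation gives formal solutions $\Gamma$ and $\Gamma^\circ$ with values in finite-dimensional spaces $H^+$ and $H^-$. At a resonant parameter these spaces depend on a division of the facets of $C$ into two classes. They carry a pairing $\chi$, defined by the fixed point formula for the Euler characteristic when $q=1$, and by its theta function version when $|q|<1$.

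\medskip\noindent
{\bf Theorem \ref{main3}.}
Suppose that $q=1$ or that $q$ is not a root of unity. For every $\beta$ and every regular triangulation, the pairing $\chi:H^+\otimes H^-\to\C$ is perfect and $\langle\Gamma,\Gamma^\circ\rangle$ is its inverse.

\medskip
Sections \ref{sec.pairing} and \ref{sec.nondeg} contain the proofs of Theorems \ref{main1} and \ref{main2}. In Section \ref{sec.gamma} we construct the $\Gamma$-series and evaluate their pairing. In Section \ref{sec.euler} we prove Theorem \ref{main3} and recover the second theorem of \cite{BHan}. Section \ref{sec.ext} gives an application to Nahm sums and lists the questions we leave open.

\section{Pairing of solutions}\label{sec.pairing}
In this section we deduce the constancy of \eqref{pairing} from an identity for lattice points in parallelepipeds. We prove it as the first of a sequence of identities, the rest of which are used in Section \ref{sec.nondeg}.

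\smallskip
Put $u_i=[\theta_i]$, so that $T_i=1+(q-1)u_i$, and consider the algebras
$$
\cT=\C[u_1,\ldots,u_n][T_1^{-1},\ldots,T_n^{-1}],\qquad \cA=\bigoplus_{a\in\Z^n}x^a\cT,
$$
with $f(\theta)x^a=x^af(\theta+a)$. Note that $X_i$ and $Y_i$ commute with $u_j$ for $j\neq i$. Solutions may take values in any $\cA$-modules. Their products are taken in the tensor product over $\C[x^{\pm1}]$, where $u_j$ acts by the Leibniz rule. This rule and the definitions of $X_j$ and $Y_j$ give
\begin{equation}\label{leibniz}
u_j(f\otimes g)=u_jf\otimes T_jg+f\otimes u_jg,\qquad
X_jf\otimes T_jg=T^{b_j}(f\otimes Y_jg).
\end{equation}

Call $(c,I)$ \emph{admissible} if $c\in C\cap N$ and $d=v_I-c\in C^\circ$, and put $F_{c,I}=\Phi_c\otimes Y_I\Psi_d$ for such a pair. By the homogeneity equations, $F_{c,I}$ is killed by all $[\theta_\mu]$, $\mu\in N^\vee$. Hence $T^\eta F_{c,I}$ makes sense for $\eta\in\Cl$. The other equations and \eqref{leibniz} give
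\begin{equation}\label{three}
u_jF_{c,I}=T^{b_j}F_{c+v_j,I\cup j}-F_{c,I\cup j}\qquad(j\notin I).
\end{equation}

Let $Z_I$ be the set of $c\in N$ such that $c+v=\sum_{i\in I}\lambda_iv_i$ for some $\lambda_i\in(0,1)$. If $c\in Z_I$, then both $c+v$ and $d-v$ lie in $C$, so $(c,I)$ is admissible by the choice of $v$. Thus all terms of \eqref{pairing} are defined.

\begin{lemma}\label{bases}
The vectors $(v_j,e_j)$ form a basis of $\Lambda_\R$. If the $v_i$, $i\in I$, do not span $N_\R$, then $\sgn(I)=0$. If they form a basis of $N_\R$, then $\sgn(I)=1$, the set $Z_I$ is a set of representatives of $N/\sum_{i\in I}\Z v_i$, and $\sum_\eta\xi_{c,\eta,I}$ equals $\Vol_I=|\det(v_i)_{i\in I}|$ for each $c\in Z_I$.
\end{lemma}

\begin{proof}
Let $\lambda_j,\lambda_j'>0$ and suppose that $\sum a_j(\lambda_jv_j,\lambda_j'e_j)=0$. Then $a_j\lambda'_j=\mu(v_j)$ for some $\mu\in N^\vee_\R$. Applying $\mu$ to the first component gives $\sum(\lambda_j/\lambda_j')\mu(v_j)^2=0$, so all $a_j$ vanish. Thus the vectors $(\lambda_jv_j,\lambda_j'e_j)$ always form a basis, which is positively oriented by continuity.

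The second claim is clear. If $I$ gives a basis of $N_\R$, then the determinant defining $\sgn(I)$ is block triangular and nonzero, and it does not depend on $B$. For $B=0$ it is a limit of the positive determinants above. The claim on $Z_I$ follows from the genericity of $w$. Likewise, the $\eta$ with $\xi_{c,\eta,I}\neq0$ are representatives of $\Cl/\sum_{j\notin I}\Z e_j=\Z^I/N^\vee$, which has order $\Vol_I$.
\end{proof}

For $a_1,\ldots,a_n\in\Lambda$ define an element of the group ring $\Z[\Lambda]$ by
$$
\Par(a_1,\ldots,a_n)=\sgn\det(a_1,\ldots,a_n)\sum_{p\in\Lambda,\ p+w\in\sum_j(0,1)a_j}t^p .
$$
It is alternating in its arguments. The next lemma is a form of the Shintani cocycle relation, see \cite{CDG}. Its proof is the line segment argument of \cite[Theorem 2.4]{BHan}.

\begin{lemma}\label{cube}
For any $a_0,\ldots,a_n\in\Lambda$ we have
$$
\sum_{j=0}^n(-1)^j(t^{a_j}-1)\Par(a_0,\ldots,\widehat{a_j},\ldots,a_n)=0.
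$$
\end{lemma}

\begin{proof}
We may assume that the $a_j$ span $\Lambda_\R$. Fix $p$, and orient the line $\{\lambda\in\R^{n+1}:\sum\lambda_ja_j=p+w\}$ by the vector with coordinates $(-1)^j\det(a_0,\ldots,\widehat{a_j},\ldots,a_n)$. As $w$ is generic, the line can meet the boundary of $[0,1]^{n+1}$ only transversally, at interior points of facets. The coefficient of $t^p$ in the $j$-th summand counts its crossings of the facets $\lambda_j=1$ and $\lambda_j=0$, with weight $1$ for an exit from the cube and $-1$ for an entry. The total is zero.
\end{proof}

To treat all $q$ at once, let $\bq$ be an indeterminate. Let $R$ be the subring of $\Z[\bq^{\pm1},(\bq-1)^{-1}][\Cl]$ generated by $\bq^{\pm1}$, the elements $T^\eta=t^{(0,\eta)}$ and the elements $[\theta_\eta]=(T^\eta-1)/(\bq-1)$. It maps to $\cT/([\theta_\mu]:\mu\in N^\vee)$. For $q\neq1$ we set $\bq=q$. For $q=1$ we substitute the power series $\bq=\ee^z$ and $T^\eta=\ee^{z\theta_\eta}$, and then set $z=0$. We again write $u_j$ for $[\theta_{e_j}]\in R$.

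\smallskip
Let $\epsilon(j,J)=(-1)^{\#\{i\in J:\,i<j\}}$. Consider the free $R[N]$-module with basis $f_{I,J}$, where $I$ and $J$ are disjoint subsets of $\{1,\ldots,n\}$. Grade it by $|J|$ and put
$$
\dd f_{I,J}=\sum_{j\in J}\epsilon(j,J)\Big(u_jf_{I,J\setminus j}-(t^{\rho_j}-1)f_{I\cup j,J\setminus j}\Big).
$$
This is a tensor product of $n$ two-term complexes. The $t^cf_{I,J}$ with $(c,I)$ admissible span over $R$ a subcomplex $\cC$.

For $|S|=|J|$, let $\Par(I,J,S)$ be the value of $\Par$ on the following list: the positions $j\in I$ hold $\rho_j$, the positions in $J$ hold the $\alpha_s$, $s\in S$, in increasing order, and each remaining position $j$ holds $\alpha_j$. This value is zero unless $|I|\geq r$, and it only involves $t^{(c,\eta)}$ with $c\in Z_I$. We therefore get elements
$$
\omega_S=\sum_{I\cap J=\emptyset,\ |J|=|S|}(1-\bq)^{|I|-r}\Par(I,J,S)f_{I,J}\ \in\ \cC .
$$

\begin{proposition}\label{chain}
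For every $S\subseteq\{1,\ldots,n\}$ we have
$$
\dd\omega_S=\sum_{s\in S}\epsilon(s,S)\,u_s\,\omega_{S\setminus s}.
$$
\end{proposition}

\begin{proof}
Fix disjoint $I$ and $J$ with $|J|=|S|-1$. Put $a_j=\rho_j$ for $j\in I$ and $a_j=\alpha_j$ otherwise. We compare the coefficients of $f_{I,J}$. After multiplication by $(\bq-1)(1-\bq)^{r-|I|}$, the desired equality reads
\begin{multline*}
\sum_{j\notin J}\epsilon(j,J)(t^{a_j}-1)\Par(I\setminus j,J\cup j,S)\\
=\sum_{s\in S}\epsilon(s,S)(t^{\alpha_s}-1)\Par(I,J,S\setminus s).
\end{multline*}
Apply Lemma \ref{cube} to the $n+1$ vectors $(\alpha_s)_{s\in S}$, $(a_j)_{j\notin J}$, and multiply by the sign $\operatorname{sh}(J)$ of the shuffle that moves $J$ to the front. The result is this equality, because $\operatorname{sh}(J)=(-1)^{|J|}\epsilon(j,J)\epsilon(j,J^c)\operatorname{sh}(J\cup j)$ for $j\notin J$.
\end{proof}

\begin{theorem}\label{main1}
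For all solutions $\Phi$ of $\mathrm{bbGKZ}_q(C,\beta)$ and $\Psi$ of $\mathrm{bbGKZ}_q^\vee(C^\circ,-\beta)$, the pairing \eqref{pairing} is constant.
\end{theorem}

\begin{proof}
The $R$-linear map $t^cf_{I,\emptyset}\mapsto F_{c,I}$ on $\cC_0$ sends $\omega_\emptyset$ to $\langle\Phi,\Psi\rangle$. It kills boundaries by \eqref{three}, and $u_s\omega_\emptyset=\dd\omega_{\{s\}}$ for each $s$.
\end{proof}

\begin{remark}\label{special1}
Let $q=1$ and $\deg v_i=1$ for all $i$. Then $\widetilde\Psi_d=(-1)^{\deg d}\Psi_d$ solves the system for $C^\circ$ used in \cite{BHan}. By Lemma \ref{bases},
$$
(-1)^r\langle\Phi,\Psi\rangle=\sum_{|I|=r}\ \sum_{c\in Z_I}(-1)^{\deg c}\Vol_Ix_I\,\Phi_c\widetilde\Psi_{v_I-c}.
$$
For small $v$ this is the pairing of \cite[Theorem 2.4]{BHan}.
\end{remark}

\section{Nondegeneracy of the pairing}\label{sec.nondeg}
Let $\cM$ and $\cM'$ be the $\cA$-modules with generators $\boldsymbol\Phi_c$ and $\boldsymbol\Psi_d$ and with the relations of Definition \ref{defGKZ}. The \emph{ranks} of the two systems are the dimensions of $K\otimes\cM$ and $K\otimes\cM'$ over $K=\C(x_1,\ldots,x_n)$. We will prove that the tensor
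$$
\Delta=\langle\boldsymbol\Phi,\boldsymbol\Psi\rangle\in\cM\otimes\cM'
$$
is nondegenerate over $K$. As in the Euler--Koszul method of \cite{MMW,RSW}, the source of the duality is the canonical module of a semigroup ring. The elements $\omega_S$ connect it to the explicit formula.

\smallskip
Put $k=n-r$. Let $P=\C[y_1,\ldots,y_n]$ be graded by $N$, with $y_i$ of degree $v_i$. It acts on $U=\C[C\cap N]$ and $U'=\C[C^\circ\cap N]$ by $y_it^c=t^{c+v_i}$, and both modules are finitely generated. By the theorems of Hochster and Danilov--Stanley, $U$ is Cohen--Macaulay with graded canonical module $U'$. This is \cite[Theorem 6.3.5]{BrH} for pointed $C$, and the general case follows by splitting off a Laurent polynomial ring. Duality for the finite map $P\to U$ \cite[Theorems 3.3.7 and 3.3.10]{BrH} is equivariant under the torus with character lattice $N$. It shows that $U$ and $U'$ have projective dimension $k$ over $P$, and gives graded isomorphisms
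\begin{equation}\label{ext}
\operatorname{Ext}^k_P(U,\omega_P)\cong U',\qquad \operatorname{Ext}^k_P(U',\omega_P)\cong U,
\end{equation}
where $\omega_P$ is free on a generator of degree $v_1+\dots+v_n$.

\smallskip
Let $y_i$ act on $\cA$ by right multiplication by $\partial_i=X_i^{-1}u_i$. The algebra $\cA$ is the tensor product of the subalgebras generated by $X_i^{\pm1},u_i,T_i^{-1}$ for each $i$. Each of them is a domain, hence flat over $\C[\partial_i]$. So $\cA$ is flat over $P$. Give $x^a\cT$ the degree $-\pi(a)$, and let $\fa_\beta\subset\cT$ be the ideal generated by all $[\theta_\mu-\mu(\beta)]$. For a graded $P$-module $V$ put
$$
E(V)=\cA\otimes_PV,\qquad M(V)=\bigoplus_{c\in N}E(V)_c/\fa_{\beta-c}E(V)_c .
$$
Since $x^a\fa_\beta=\fa_{\beta+\pi(a)}x^a$, the quotient $M(V)$ is an $\cA$-module, and $M(U)=\cM$. Similarly $\cM'$ is graded, and $\cM'_d$ is killed by $\fa_{-\beta-d}$.

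\begin{lemma}\label{acyclic}
For all $c\in N$, $\beta'\in N_\C$ and $i>0$ we have $\Tor_i^\cT(\cT/\fa_{\beta'},E(U)_c)=0$. The same holds for $U'$.
\end{lemma}

\begin{proof}
Write $\fa=\fa_{\beta'}$. Suppose that the claim fails, and let $\fp\supseteq\fa$ be minimal among the primes at which one of these modules has nonzero localization. Let $J$ be the set of $j$ such that $[\theta_j-m]\in\fp$ for some $m\in\Z$. Let $\overline N$ be the quotient of $N$ by the saturation of $\sum_{j\notin J}\Z v_j$, and put $s=|J|-\rk\overline N$. This is the dimension of the span of the $e_j$, $j\in J$, in $\Cl_\R$. The variety $\operatorname{Spec}\cT/\fa$ is a coset of $\operatorname{Hom}(\Cl,\C^*)$ if $q\neq1$ and of $\operatorname{Hom}(\Cl,\C)$ if $q=1$. The coordinates $u_j$, $j\in J$, are constant on $V(\fp)$. Hence $\cT_\fp/\fa\cT_\fp$ is a regular local ring of dimension at least $s$.

We claim that $(E(U)_c)_\fp$ has projective dimension at most $s$ over $\cT_\fp$. Consider the $\Z^n$-graded $P$-module $\widetilde U=\bigoplus_{a}U_{c+\pi(a)}$. It is the span of the Laurent monomials $y^a$ with $c+\pi(a)\in C$, and $E(U)_c=(\cA\otimes_P\widetilde U)_0$. The functor
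$$
V\mapsto\cT_\fp\otimes_\cT(\cA\otimes_PV)_0
$$
on $\Z^n$-graded modules is exact. Since $X^a\partial_j=[\theta_j-a_j+1]X^{a-e_j}$, each $y_j$ with $j\notin J$ acts bijectively on $\cT_\fp\otimes_\cT\cA$. So inverting these $y_j$ in $V$ does not change the value of the functor, and every shift of $P'=P[y_j^{-1}:j\notin J]$ is sent to $\cT_\fp$.

The module $P'\otimes_P\widetilde U$ is spanned by the $y^a$ such that the image of $c+\sum_{j\in J}a_jv_j$ in $\overline N$ lies in the image $\overline C$ of $C$. It is therefore obtained from $\C[\overline C\cap\overline N]$ by passing to a $\Z^J$-graded module in the same way and tensoring with $\C[y_j^{\pm1}:j\notin J]$. These operations are exact and preserve graded free modules. By the results recalled above, $\C[\overline C\cap\overline N]$ has a graded projective resolution of length $s$ over $\C[y_j:j\in J]$. This proves the claim. For $U'$ one uses the interior of $\overline C$.

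The localized $\Tor$ modules are thus the homology of a complex $L$ of length $s$ of free modules over a regular local ring of dimension at least $s$. We finish as in the Peskine--Szpiro acyclicity lemma. The local cohomology of a free module vanishes below degree $s$, so $R\Gamma_\fp(L)$ has no homology in positive degrees. By the minimality of $\fp$, the modules $H_i(L)$ with $i>0$ are $\fp$-power torsion. The truncation triangle of $L\to H_0(L)$ then gives $H_i(L)=H_i(R\Gamma_\fp L)=0$ for $i>0$, a contradiction.
\end{proof}

For a $P$-module $Q$ let $\Kos(Q)=U\otimes_\C Q\otimes_\C\bigwedge^\bullet\C^n$ be the Koszul complex of the operators $1\otimes y_j-y_j\otimes1$. The standard basis vector $\be_J$ of the exterior algebra is given degree $v_J$. The complex $\Kos(P)$ is a graded free resolution of $U$, so $\Kos(Q)$ computes $\Tor^P(Q,U)$.

Renumber the vectors so that $v_{k+1},\ldots,v_n$ are a basis of $N_\R$, and put $S_0=\{1,\ldots,k\}$. Let $R$ act on $\Kos(U')$ by $\bq\mapsto q$, $T^\eta\mapsto1$, $[\theta_\eta]\mapsto0$. There is a chain map $\cC\to\Kos(U')$ that sends $t^cf_{I,J}$ to $t^c\otimes t^{v_I-c}\otimes\be_J$ if $J=I^c$, and to zero otherwise. By Proposition \ref{chain}, the image $\zeta$ of $\omega_{S_0}$ is a cycle. All terms of $\omega_{S_0}$ have $|I|=r$ and $J=I^c$. Counting the $\eta$ as in Lemma \ref{bases}, we get
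\begin{equation}\label{zeta}
\zeta=\Vol_{S_0^c}\sum_{|I|=r,\ \Vol_I\neq0}\pm\sum_{c\in Z_I}t^c\otimes t^{v_I-c}\otimes\be_{I^c},
\end{equation}
with signs that depend only on $I$.

\begin{lemma}\label{fund}
If $g:U'\to Q$ is a nonzero map of $P$-modules, then $g(\zeta)$ is not a boundary in $\Kos(Q)$.
\end{lemma}

\begin{proof}
Since $U$ has projective dimension $k$, \eqref{ext} gives an isomorphism $\Tor_k^P(Q,U)\cong\operatorname{Hom}_P(U',Q)$, natural in $Q$. The cycle $\zeta$ has degree $v_1+\dots+v_n$, so it corresponds to an endomorphism $\kappa$ of $U'$ of degree zero, and $g(\zeta)$ corresponds to $g\kappa$. It suffices to show that $\kappa$ is invertible.

The map $\kappa$ multiplies $t^d$ by a scalar that depends only on the coset of $d$ modulo $\pi(\Z^n)$. Fix a coset. Let all $y_j$ act on $\C$ by $1$, and let $g_0:U'\to\C$ send $t^d$ to $1$ if $d$ is in this coset and to $0$ otherwise. The map $U\to\C$, $t^c\mapsto1$, gives a chain map from $\Kos(\C)$ to $\bigwedge^\bullet\C^n$ with zero differential. The image of $g_0(\zeta)$ is nonzero by \eqref{zeta}, since each $Z_I$ there meets every coset. Hence $g_0\kappa\neq0$, and the scalar on this coset is nonzero.
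\end{proof}

\begin{proposition}\label{detect}
Let $Q$ be a graded $\cA$-module, flat over $\C[x^{\pm1}]$, with $\fa_{-\beta-d}Q_d=0$ for all $d\in N$. Let $\Psi_d\in Q_d$ form a solution of $\mathrm{bbGKZ}^\vee_q(C^\circ,-\beta)$. If $\langle\boldsymbol\Phi,\Psi\rangle=0$ in $\cM\otimes Q$, then $\Psi=0$.
\end{proposition}

\begin{proof}
The graded pieces of $E(\Kos(P))=\cA\otimes U\otimes\bigwedge^\bullet\C^n$ are free $\cT$-resolutions of the $E(U)_c$. By Lemma \ref{acyclic}, $M(\Kos(P))$ is a resolution of $\cM$. As $Q$ is flat,
$$
\cW=\big(M(\Kos(P))\otimes_{\C[x^{\pm1}]}Q\big)_0
$$
is a resolution of $(\cM\otimes Q)_0$. It is killed by $\fa_0$, so $R$ acts on it. We will construct chain maps $\cC\to\cW\to\Kos(Q)$.

The first one is the $R$-linear map
$$
\phi(t^cf_{I,J})=(X_J\otimes t^c\otimes\be_J)\otimes T_JY_I\Psi_d,\qquad d=v_I-c.
$$
For $j\in J$ put $m_c=X_{J\setminus j}\otimes t^c\otimes\be_{J\setminus j}$ and $z=T_{J\setminus j}Y_I\Psi_d$. Up to the sign $\epsilon(j,J)$, the $j$-th term of $\dd\phi(t^cf_{I,J})$ is
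$$
(u_jm_c-X_jm_{c+v_j})\otimes T_jz=u_j(m_c\otimes z)-m_c\otimes u_jz-T^{b_j}(m_{c+v_j}\otimes Y_jz),
$$
by \eqref{leibniz}. Since $-u_jz=T_{J\setminus j}Y_{I\cup j}\Psi_{d+v_j}$, this agrees with the $j$-th term of $\phi(\dd(t^cf_{I,J}))$.

For the second map, let $y_j$ act on $Q$ by $\partial_j'=-Y_j^{-1}u_j$. Then $g:t^d\mapsto\Psi_d$ is $P$-linear. Let $*$ be the anti-involution of $\cA$ with $x_j^*=x_j$ and $f(\theta)^*=f(-\theta)$, and let $Y=Y_1\cdots Y_n$. We have
\begin{equation}\label{star}
u_j^*T_j=-u_j,\qquad X_j^*T_j=Y_j,\qquad Y^{-1}\partial_j^*=\partial_j'Y^{-1},
\end{equation}
where the last identity follows from $\partial_j^*=-u_jY_j^{-1}$. Define
$$
\operatorname{ev}\big((a\otimes t^c\otimes\be_J)\otimes z\big)=t^c\otimes Y^{-1}a^*z\otimes\be_J .
$$
This is well defined on $\cW$, because $x_j^*=x_j$ and $\fa_{\beta-c'}^*=\fa_{c'-\beta}$ kills $Q_{-c'}$ for all $c'$. By the third identity in \eqref{star} it is a chain map. By the first it vanishes on $u_j\cW$ for all $j$. By the second it sends $\phi(t^cf_{I,I^c})$ to $t^c\otimes\Psi_d\otimes\be_{I^c}$. Consequently $\operatorname{ev}\phi(\omega_{S_0})=g(\zeta)$.

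By Proposition \ref{chain}, the elements $\phi(\omega_S)$, $S\subseteq S_0$, define a chain map to $\cW$ from the Koszul complex of $u_1,\ldots,u_k$ over $\C[u_1,\ldots,u_k]$. On $H_0$ it sends $1$ to $\langle\boldsymbol\Phi,\Psi\rangle=0$. The source is free and the target is a resolution, so the map is homotopic to zero. Therefore $\phi(\omega_{S_0})\in\dd\cW+\sum_ju_j\cW$. It follows that $g(\zeta)$ is a boundary, and $g=0$ by Lemma \ref{fund}.
\end{proof}

\begin{theorem}\label{main2}
For all $v_i$, $B$, $\beta$ and $q$, the spaces $K\otimes\cM$ and $K\otimes\cM'$ have the same finite dimension. They have bases $(m_i)$ and $(m_i')$ such that $\Delta=\sum_im_i\otimes m_i'$.
\end{theorem}

\begin{proof}
Let $K_0$ be the localization of $\C[x^{\pm1}]$ at all nonzero homogeneous elements. Every graded $K_0$-module is free. Over $K_0$ write $\Delta=\sum_{i=1}^pm_i\otimes m_i'$ with homogeneous factors and $p$ minimal. Then the $m_i$ are linearly independent, and so are the $m_i'$. Let $W$ be the $K_0$-span of the $m_i'$. The Leibniz rule is symmetric in the two factors, so Theorem \ref{main1} gives
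$$
0=u_j\Delta=\sum_iT_jm_i\otimes u_jm_i'+\sum_iu_jm_i\otimes m_i'.
$$
The $T_jm_i$ are independent, hence $u_jW\subseteq W$. Then $T_jW\subseteq W$, and equality holds by comparing ranks. So $W$ is an $\cA$-submodule. Proposition \ref{detect} applies to $Q=(K_0\otimes\cM')/W$ and shows that all $\boldsymbol\Psi_d$ lie in $W$. Thus the $m_i'$ form a basis, and
$$
\dim K\otimes\cM'=p\leq\dim K\otimes\cM .
$$

Now replace $(h,x,\beta,w)$ by $(-h,-x,-\beta,-w)$ and interchange $C$ with $C^\circ$. This interchanges the two systems. The pairs $(c,I)$ with $c\in Z_I$ are still admissible, because $c-v\in C$ implies $c\in C^\circ$ and $d+v\in C$ implies $d\in C$. Lemma \ref{acyclic} and \eqref{ext} are symmetric in $U$ and $U'$. So the same argument gives the opposite inequality, and the $m_i$ form a basis too.
\end{proof}

\begin{remark}
The matrix of \eqref{pairing} on two fundamental systems of solutions is the product of the invertible matrices of their values on the $m_i$ and the $m_i'$. In particular, for $q=1$ and every $\beta$, the pairing is perfect on the spaces of holomorphic solutions near a generic point.
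\end{remark}

\section{Pairing of the Gamma series}\label{sec.gamma}
We now construct series solutions for every $\beta$ and evaluate \eqref{pairing} on them. We deform $\beta$ formally, which reduces the calculation to one like that for generic parameters in \cite[Section 5]{BHan}. From here on, $q=1$ or $q$ is not a root of unity. Let $\Omega_0=\{z\in\C:[z]=0\}$. Then $\Omega_0\cap\Z=0$, and we put $\Omega=\Z\oplus\Omega_0$.

\smallskip
Let $\Sigma$ be a regular triangulation of $C$, viewed both as a simplicial fan and as a simplicial complex on $\{1,\ldots,n\}$. Regularity means that there is $\psi\in\R^n$ with the following property. For each maximal cone $\sigma$, the linear function $\psi_\sigma$ with $\psi_\sigma(v_i)=\psi_i$ for $i\in\sigma$ satisfies $\psi_\sigma(v_j)<\psi_j$ for $j\notin\sigma$. The letter $\sigma$ will always denote a maximal cone.

\begin{definition}
A \emph{sector} is an element of $(\C/\Omega)^n$ whose support $\tau$ is a cone of $\Sigma$ and whose image under $\pi$ equals $\beta$ modulo $\Omega\otimes N$. We represent each sector by a fixed $\gamma\in\C^n$ with $\gamma_i=0$ for $i\notin\tau$, and define $c_\gamma\in N$ by
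$$
\pi(\gamma)\equiv\beta-c_\gamma\mod\Omega_0\otimes N .
$$
\end{definition}

There are finitely many sectors. For each of them consider the ring
$$
\cS_\gamma=\C[[D_1,\ldots,D_n]]/(D_J:J\cup\tau\notin\Sigma),\qquad D_J=\prod_{j\in J}D_j .
$$
Through $\delta=\sum D_iv_i$ it is an algebra over the ring $\cO$ of formal functions on $N_\C$ at $0$. For $\sigma\supseteq\tau$, setting $D_j=0$ for $j\notin\sigma$ gives a restriction map $f\mapsto f|_\sigma$ onto $\C[[D_i:i\in\sigma]]=\cO$. These maps embed $\cS_\gamma$ in $\bigoplus_{\sigma\supseteq\tau}\cO$. In particular, $\cS_\gamma$ is a finite $\cO$-module.

\begin{definition}
The ideal $\cS_\gamma^+\subseteq\cS_\gamma$ is generated by the $D_J$ such that $J\cap\tau=\emptyset$ and $J\cup\tau$ lies in no facet of $C$ whose inner normal satisfies $\nu(c_\gamma)<0$. The ideal $\cS_\gamma^-$ is defined in the same way using the facets with $\nu(c_\gamma)\geq0$. We put
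$$
H^\pm_\gamma=\cS_\gamma^\pm\otimes_\cO\C,\qquad H^\pm=\bigoplus_\gamma H_\gamma^\pm .
$$
\end{definition}

For $q=1$, related spaces depending on $\beta$ were introduced in \cite{BHbb,Horja}.

\smallskip
Let $g$ be holomorphic near the points of $\Z$ and of all the sets $\pm\gamma_i+\Z$, with
$$
g(z-1)=[z]g(z),\qquad g(0)=1,\qquad g(\pm\gamma_i)\neq0 .
$$
Such germs exist: choose one in each of these cosets of $\Z$ and use the recursion. They vanish at the negative integers. For $q=1$ we take $g(z)=1/\Gamma(1+z)$, and for $|q|<1$ we take $g(z)=(1-q)^z(q^{1+z};q)_\infty/(q;q)_\infty$. Put
$$
g^\vee(z)=\ee^{-\pi\ii z}q^{z(z-1)/2}g(z),\qquad \vartheta(z)=q^{-z-1}g(z)g^\vee(-z-1).
$$
Then $g^\vee(z-1)=-q^{1-z}[z]g^\vee(z)$, and therefore
$$
\vartheta(z)=q^{-z}[z]g(z)g^\vee(-z)=\vartheta(z-1).
$$
The function $\vartheta$ has a simple zero at $0$, and $\vartheta(\gamma_i)\neq0$ for $i\in\tau$. For $q=1$ it equals $(\ee^{2\pi\ii z}-1)/2\pi\ii$. For $|q|<1$ it is the theta function $(q^z;q)_\infty(q^{1-z};q)_\infty$ times a nowhere vanishing factor.

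\smallskip
Write $B(l)=\frac12\sum b_{ij}l_il_j$. The $\gamma$-components of the $\Gamma$-series are
\begin{align*}
\Gamma_c^\gamma&=\sum_{\pi(m)=c_\gamma-c}q^{B(l)}\prod_{i=1}^ng(l_i)x_i^{l_i},& l&=\gamma+D+m,\\
\Gamma_d^{\circ\gamma}&=\sum_{\pi(m)=-c_\gamma-d}q^{-B(l)}\prod_{i=1}^ng^\vee(l_i)x_i^{l_i},& l&=-\gamma-D+m,
\end{align*}
where $m\in\Z^n$. These are formal series, and $[\theta_i]$ acts on $x^l$ by $[l_i]$.

\begin{lemma}\label{series}
The series $\Gamma^\gamma$ and $\Gamma^{\circ\gamma}$ have coefficients in $\cS^+_\gamma$ and $\cS^-_\gamma$, respectively. They solve the two systems with $\beta+\delta$ in place of $\beta$. Each series has only finitely many nonzero terms with $\sum\psi_im_i$ below a given bound.
\end{lemma}

\begin{proof}
The coefficient indexed by $m$ is divisible by $D_J$, where $J=\{j\notin\tau:m_j<0\}$. If $J\cup\tau$ lies in a facet with normal $\nu$, then $\nu(\pi(m))\geq0$. For $\Gamma_c^\gamma$ this gives $\nu(c_\gamma)\geq\nu(c)\geq0$, and for $\Gamma_d^{\circ\gamma}$ it gives $\nu(c_\gamma)\leq-\nu(d)<0$. This proves the first claim.

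The second claim follows term by term from the definition of $c_\gamma$, the recursions for $g$ and $g^\vee$, and the formulas
\begin{equation}\label{monomial}
X_jx^l=q^{B(l+e_j)-B(l)}x^{l+e_j},\qquad Y_jx^l=q^{l_j+B(l)-B(l+e_j)}x^{l+e_j}.
\end{equation}
For the last claim, a nonzero term has $J\cup\tau\subseteq\sigma$ for some $\sigma$. Then $m_j\geq0$ for $j\notin\sigma$, and $\sum\psi_im_i=\psi_\sigma(\pi(m))+\sum_{j\notin\sigma}(\psi_j-\psi_\sigma(v_j))m_j$.
\end{proof}

Products of these series are therefore defined. Setting $\delta=0$ and summing over the sectors gives solutions $\Gamma$ and $\Gamma^\circ$ with values in $H^+$ and $H^-$.

\begin{proposition}\label{value}
The pairing $\langle\Gamma^\gamma,\Gamma^{\circ\gamma'}\rangle$, formed with coefficients in $\cS_\gamma^+\otimes_\cO\cS^-_{\gamma'}$, is zero for $\gamma\neq\gamma'$. For $\gamma=\gamma'$ it is an element $\Theta_\gamma\in\cS_\gamma^+\otimes_\cO\cS^-_\gamma$, whose restrictions are
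$$
\Theta_\gamma|_{\sigma,\sigma'}=\begin{cases}\Vol_\sigma\prod_{i\in\sigma}\vartheta(\gamma_i+D_i|_\sigma),&\sigma=\sigma',\\0,&\sigma\neq\sigma'.\end{cases}
$$
\end{proposition}

\begin{proof}
Let $D$ and $D'$ denote the actions on the two factors. The pairing has the form $\sum_{m\in\Z^n}A_mx^{\gamma-\gamma'+m+D-D'}$. The proof of Theorem \ref{main1} applies to it, since it uses the homogeneity equations only through $[\theta_\mu]F_{c,I}=0$. Hence
$$
[\gamma_i-\gamma_i'+m_i+D_i-D_i']A_m=0\qquad\text{for all }i.
$$
This operator is invertible unless $\gamma_i-\gamma_i'+m_i\in\Omega_0$. So $A_m=0$ unless $\gamma=\gamma'$ and $m=0$. In that case $(D_i-D_i')A_0=0$ for all $i$, and the pairing equals $\Theta_\gamma=A_0$. If $i\in\sigma\setminus\sigma'$, then $D_i|_\sigma-D_i|_{\sigma'}$ is a nonzero element of the domain $\cO$, so $\Theta_\gamma|_{\sigma,\sigma'}=0$.

Now restrict both factors to $\sigma$. A summand of \eqref{pairing} contributes to $A_0$ through pairs of indices $m,m'$ with $m+m'+e_I=0$ and $m_j,m_j'\geq0$ for $j\notin\sigma$. This forces $m$ and $m'$ to be supported on $\sigma$, and $I\subseteq\sigma$. Since $|I|\geq r$, we have $I=\sigma$. By Lemma \ref{bases}, exactly one such $m$ has $c=c_\gamma-\pi(m)\in Z_\sigma$, and the sum over $\eta$ gives the factor $\Vol_\sigma$. Put $l=\gamma+D|_\sigma+m$. By \eqref{monomial} the powers $q^{\pm B}$ cancel, and the remaining factor is
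$$
\prod_{i\in\sigma}q^{-l_i-1}g(l_i)g^\vee(-l_i-1)=\prod_{i\in\sigma}\vartheta(l_i).
$$
The result follows from the periodicity of $\vartheta$.
\end{proof}

\section{Euler characteristic pairing}\label{sec.euler}
It remains to identify the tensors $\Theta_\gamma$. For $a\in\cS_\gamma^+$ and $b\in\cS_\gamma^-$ define
\begin{equation}\label{chi}
\chi(a,b)=\sum_{\sigma\supseteq\tau}\frac{(ab)|_\sigma}{\Vol_\sigma\prod_{i\in\sigma}\vartheta(\gamma_i+D_i|_\sigma)} .
\end{equation}
The summands have poles. They cancel for the usual reason, compare \cite{Brion}.

\begin{lemma}\label{regular}
We have $\chi(a,b)\in\cO$.
\end{lemma}

\begin{proof}
Consider the unit
$$
\operatorname{Td}_\gamma=\vartheta'(0)^{k}\prod_{i\in\tau}\frac1{\vartheta(\gamma_i+D_i)}\prod_{i\notin\tau}\frac{D_i}{\vartheta(D_i)}
$$
of $\cS_\gamma$, and put $f=ab\operatorname{Td}_\gamma$. The summand of \eqref{chi} for $\sigma$ equals $f|_\sigma/(\Vol_\sigma D_{\sigma\setminus\tau}|_\sigma)$. It has at most simple poles, along the spans of the walls $\sigma\setminus i$ with $i\notin\tau$.

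If such a wall lies in a facet of $C$, then one of the ideals $\cS_\gamma^\pm$ restricts to zero on it, and there is no pole. Otherwise the wall equals $\sigma'\setminus i'$ for exactly one other maximal cone $\sigma'\supseteq\tau$. Cramer's rule gives $\Vol_\sigma D_i|_\sigma=-\Vol_{\sigma'}D_{i'}|_{\sigma'}$. All other factors of the two summands agree on the span of the wall, so their poles cancel. Since $\cO$ is factorial, the sum lies in $\cO$.
\end{proof}

Setting $\delta=0$ and declaring different sectors orthogonal, we obtain the \emph{Euler characteristic pairing} $\chi:H^+\otimes H^-\to\C$. It does not depend on the level.

\begin{theorem}\label{main3}
Suppose that $q=1$ or that $q$ is not a root of unity. For every $\beta$ and every regular triangulation, the pairing $\chi:H^+\otimes H^-\to\C$ is perfect and $\langle\Gamma,\Gamma^\circ\rangle$ is its inverse.
\end{theorem}

\begin{proof}
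By Proposition \ref{value} we may fix a sector. Write $\Theta_\gamma=\sum_pa_p\otimes b_p$. For all $a\in\cS_\gamma^+$ and $b\in\cS_\gamma^-$ we have
$$
\sum_p\chi(a,b_p)\,a_p=a,\qquad\sum_p\chi(a_p,b)\,b_p=b .
$$
Indeed, by Lemma \ref{regular} both sides of each equality lie in $\cS_\gamma^\pm$. By Proposition \ref{value} and \eqref{chi} they have the same restriction to every $\sigma\supseteq\tau$. Tensoring these identities with $\C$ over $\cO$ proves both claims.
\end{proof}

\begin{remark}
Let $q=1$, $\beta=0$ and $\deg v_i=1$ for all $i$. The sectors are then the twisted sectors of the toric stack of $\Sigma$, and $\nu(c_\gamma)=0$ for every facet containing $\tau$. So $H^+_\gamma$ and $H^-_\gamma$ are the spaces $H_\gamma$ and $H^c_{\gamma^\vee}$ of \cite{BHan}. The classes called $D_i$ there are our $2\pi\ii D_i$ on $H^+$ and our $-2\pi\ii D_i$ on $H^-$, and the generators $F_J$ are the products of the latter. Our series agree with theirs up to the sign $(-1)^{\deg d}$ of Remark \ref{special1}. Formula \eqref{chi} is $(-2\pi\ii)^r$ times the fixed point form of the pairing in \cite[Proposition 3.7]{BHan}. Thus Theorem \ref{main3} gives \cite[Theorem 4.2]{BHan}, with the constant factor $(2\pi\ii)^{-r}$.
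\end{remark}

\section{Applications and open questions}\label{sec.ext}
When $N=0$ and $q=1$, the duality only says that $\ee^{\sum x_i}\ee^{-\sum x_i}=1$. For $q\neq1$ it is a quadratic relation for the Nahm sum of an arbitrary symmetric integer matrix,
$$
F(x;q)=\sum_{m\in\Z^n_{\geq0}}\frac{q^{B(m)}x^m}{(q;q)_{m_1}\cdots(q;q)_{m_n}} .
$$

\begin{corollary}
Let $q$ not be a root of unity, and let $B_I$ be the principal submatrix of $B$ on $I$, with $\det B_\emptyset=1$. Then in $\C[[x_1,\ldots,x_n]]$ we have
$$
\sum_I\sgn\det B_I\sum_{\eta\in\Z^n,\ \eta+w\in\Pi_I}T^\eta\Big(F(x;q)\cdot Y_IF(q^{-1}x;q^{-1})\Big)=1 .
$$
\end{corollary}

\begin{proof}
Take $N=0$. Then $\Lambda=\Z^n$, $\sgn(I)=\sgn\det B_I$, and the only sector is $\gamma=0$. The substitution $x\mapsto x/(1-q)$ turns $\Gamma$ and $\Gamma^\circ$ into $F(x;q)$ and $F(q^{-1}x;q^{-1})$, and it absorbs the factors $(1-q)^{|I|}$. Proposition \ref{value} gives $\Theta_0=1$.
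\end{proof}

For example, for the Rogers--Ramanujan series, where $n=1$ and $B=(2)$, we get
$$
\big(F(x;q)+xF(qx;q)\big)F(q^{-1}x;q^{-1})+q^{-1}xF(x;q)F(q^{-2}x;q^{-1})=1 .
$$

\medskip
{\bf Further directions.}
The following questions are not answered here.
\begin{itemize}
\item What is the common rank of the two systems for $q\neq1$? Theorem \ref{main3} shows that the components of $\Gamma$ are independent. We do not claim that they converge or that they exhaust the solutions.
\item At a nontrivial root of unity Theorems \ref{main1} and \ref{main2} hold, but the $\Gamma$-series are not defined. What should replace Theorem \ref{main3} there?
\item Is there a finite formula like \eqref{pairing} when $[z]$ is replaced by a theta function?
\end{itemize}

\end{document}
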